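# SELECTIVE SHRINKAGE IN SPIKE AND SLAB MODELS: A PROOF BY JENSEN'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

Rescaled spike and slab models select variables by shrinking the estimates of zero coefficients while leaving the others asymptotically intact. We give a short proof of the selective shrinkage theorem of Ishwaran and Rao (2005), in its original generality. One application of Jensen's inequality bounds a weighted average of the posterior shrinkage factors by $-\log\|h\|_p$, where $h$ is a fixed function and $p$ measures the size of the least squares estimate. Shrinkage of the nonzero coefficients then vanishes because $L^p$ norms converge to the $L^\infty$ norm. The same argument applies to correlated designs and identifies the exact condition needed on the prior. We also give a direct proof of the accompanying oracle risk theorem, valid at all significance levels simultaneously.

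*AMS subject classifications.* Primary 62J07; secondary 62J05.
*Key words and phrases.* Hypervariance, Jensen's inequality, rescaling, selective shrinkage, Zcut.

**1. Introduction.** Suppose that responses $Y_1,\ldots,Y_n$ are generated from nonrandom covariates $\mathbf x_i=(x_{i,1},\ldots,x_{i,K})^t$ according to

$$
Y_i=\mathbf x_i^t\boldsymbol\beta_0+\varepsilon_i,\qquad i=1,\ldots,n. \tag{1}
$$

The errors have mean zero and unknown variance $\sigma_0^2>0$. Both $K$ and $\boldsymbol\beta_0=(\beta_{1,0},\ldots,\beta_{K,0})^t\ne\mathbf 0$ are fixed, and $n>K$. The aim is to decide which coefficients vanish.

Spike and slab methods [Mitchell and Beauchamp (1988), George and McCulloch (1993)] use a prior under which each coefficient is either negligible or widely dispersed. Ishwaran and Rao (2005), hereafter IR, rescaled the responses so that a fixed prior keeps its influence in large samples. Their central result on selective shrinkage, Theorem 6, concerns orthogonal designs. It says that the posterior sends the hypervariance of a nonzero coefficient to infinity, whereas for a zero coefficient it tilts the prior through an asymptotically $\chi^2_1$ statistic. The first assertion is the substantial one, and it permits arbitrary prior dependence among the hypervariances. IR prove it by comparing the marginal likelihood on an unfavorable set with that on a box tuned to $\boldsymbol\beta_0$.

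Later results of this kind concern particular classes of priors. Ishwaran and Papana [(2008), Theorem 2.1] state a posterior mean version for the bimodal prior of IR. Datta and Ghosh (2013) and Ghosh, Tang, Ghosh and Chakrabarti (2016) bound the posterior tails of a single shrinkage factor under horseshoe and related priors. Tang, Xu, Ghosh and Ghosh [(2016), Proposition 1] treat orthogonal regression. These last three papers allow a varying global scale, but assume independent local variances with tails of a specified form. We know of no earlier proof in the generality of IR other than their own.

1.1. *Statement of main results.* The article contains the following.

1. We prove both parts of Theorem 6 of IR under its original hypotheses (Theorem 1). The new ingredient is a deterministic inequality, valid for every prior, which replaces the comparison of sets and involves no tuning constants (Lemma 1).
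2. As a by-product, the assertion about nonzero coefficients extends to correlated designs and to uncorrelated errors with two moments, under a condition on the prior that is also necessary (Theorem 2).
3. We prove the companion risk comparison, Theorem 5 of IR, with an explicit hypervariance and without its restriction to a compact range of significance levels (Theorem 3).

The proof of Theorem 1 makes no use of Theorems 2 and 3.

1.2. *Selective shrinkage and Jensen's inequality.* Apart from a factor free of the data, the marginal likelihood of the hypervariances is $e^{-T}$, where $T$ is a weighted sum of the very shrinkage factors we want to bound. In the posterior mean of $e^T$, the two exponentials cancel. Jensen's inequality therefore bounds the posterior mean of $T$ in terms of the normalizing constant alone.

The device has precedents. The cancellation is the one behind the harmonic mean identity of Newton and Raftery (1994). For normal location mixtures, Jiang and Zhang [(2009), Lemma A.1] bound the posterior mean squared residual in terms of the logarithm of the marginal density, and Saha and Guntuboyina [(2020), Lemma F.1] give the multivariate version. Lemma 1 applies this idea to the hypervariances.

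1.3. *Organization of the article.* Section 2 fixes the model and notation. Section 3 states the main theorem and the inequality behind it. Section 4 deals with correlated designs and with risk. All proofs are in the Appendix.

**2. Rescaled spike and slab models.** Let the design matrix $\mathbf X$ have full column rank, and put $\boldsymbol\Sigma_n=\mathbf X^t\mathbf X/n$. Write $\widehat{\boldsymbol\beta}{}^\circ_n$ for the ordinary least squares (OLS) estimator, and set

$$
\widehat\sigma_n^2=\frac{\|\mathbf Y-\mathbf X\widehat{\boldsymbol\beta}{}^\circ_n\|^2}{n-K},\qquad
\mathbf Y^*=\frac{\sqrt n\,\mathbf Y}{\widehat\sigma_n},\qquad
\boldsymbol\xi_n=(\xi_{1,n},\ldots,\xi_{K,n})^t=\frac{\sqrt n\,\widehat{\boldsymbol\beta}{}^\circ_n}{\widehat\sigma_n}.
$$

Thus $\boldsymbol\xi_n$ is the OLS estimator computed from $\mathbf Y^*$. The posterior is formed from the working model

$$
(\mathbf Y^*|\boldsymbol\beta)\sim \mathrm N(\mathbf X\boldsymbol\beta,n\mathbf I),\qquad
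(\boldsymbol\beta|\boldsymbol\gamma)\sim\mathrm N(\mathbf 0,\boldsymbol\Gamma),\qquad
\boldsymbol\gamma\sim\pi, \tag{2}
$$

where $\boldsymbol\Gamma=\operatorname{diag}(\gamma_1,\ldots,\gamma_K)$ and $\pi$ is a fixed probability measure on $(0,\infty)^K$. This is model (5) of IR with $\lambda_n=n$ and $\sigma^2=1$, the setting of their Theorems 5 and 6. We write $\pi_n(\cdot|\mathbf Y^*)$ for the posterior of $\boldsymbol\gamma$.

Call $\kappa_k=1/(1+\gamma_k)$ the $k$th *shrinkage factor*. In an orthogonal design, that is, when $\boldsymbol\Sigma_n=\mathbf I$, the coordinate $\xi_{k,n}=\widehat\sigma_n^{-1}n^{-1/2}\sum_i x_{i,k}Y_i$ is the usual test statistic for $\beta_{k,0}=0$, and the posterior mean of $\beta_k$ is

$$
\widehat\beta^*_{k,n}=\bigl(1-\mathbb E(\kappa_k|\mathbf Y^*)\bigr)\,\xi_{k,n}. \tag{3}
$$

EXAMPLE 1 (*The continuous bimodal prior of IR*). Fix $v_0,a_1,a_2>0$, and let $g$ be the gamma density proportional to $u^{a_1-1}e^{-a_2u}$. Draw $w$ uniformly from $[0,1]$. Given $w$, put $\gamma_k=\mathscr I_k\tau_k^2$, where all the factors are independent, $\tau_k^{-2}$ has density $g$, and $\mathscr I_k$ equals $1$ with probability $w$ and $v_0$ otherwise. Given $w$, the $\gamma_k$ are then i.i.d. with density $(1-w)g_0+wg_1$, where by a change of variables

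$$
g_0(u)=v_0u^{-2}g(v_0/u),\qquad g_1(u)=u^{-2}g(1/u).
$$

REMARK 1. The vector $\mathbf Y^*$ is defined only if $\widehat\sigma_n>0$, so statements about the posterior refer to that event. In the setting of Theorem 1 its probability tends to one, as the last step of the proof shows.

**3. Orthogonality and selective shrinkage.** Here is the result to be proved. Orthogonality, a standing assumption in Section 5 of IR, is written into the statement.

THEOREM 1 [Ishwaran and Rao (2005), Theorem 6]. *Let $\boldsymbol\Sigma_n=\mathbf I$ and $\max_i\|\mathbf x_i\|/\sqrt n\to0$. Let the errors in* (1) *be independent, with mean zero, variance $\sigma_0^2$ and fourth moments at most $M<\infty$.*

(a) *Suppose that $[\eta_0,\infty)^K$ lies in the support of $\pi$ for some $0\le\eta_0<\infty$. If $\beta_{k,0}\neq0$, then for every $\delta>0$,*

$$
\pi_n\Bigl(\frac{\gamma_k}{1+\gamma_k}>1-\delta\,\Big|\,\mathbf Y^*\Bigr)\xrightarrow{\mathrm p}1. \tag{4}
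$$

(b) *For the prior of Example* 1, *the density of $\gamma_k$ given $w$ and $\mathbf Y^*$ is*

$$
f_k^*(u|w)\propto\exp\Bigl(\frac{u\,\xi_{k,n}^2}{2(1+u)}\Bigr)(1+u)^{-1/2}\bigl((1-w)g_0(u)+wg_1(u)\bigr). \tag{5}
$$

*Moreover, $\xi_{k,n}\xrightarrow{\mathrm d}\mathrm N(0,1)$ whenever $\beta_{k,0}=0$.*

3.1. *A finite sample inequality.* Define

$$
\nu(d\boldsymbol\gamma)=(\kappa_1\cdots\kappa_K)^{1/2}\,\pi(d\boldsymbol\gamma),\qquad
h(\boldsymbol\gamma)=\exp\Bigl(-\frac1{\min_k\gamma_k}\Bigr),
$$

and write $\|h\|_p=(\int h^p\,d\nu)^{1/p}$ for $p>0$. The measure $\nu$ has mass at most one and the same null sets as $\pi$. Neither $\nu$ nor $h$ depends on $n$, the data or $\boldsymbol\beta_0$.

LEMMA 1. *Let $\boldsymbol\Sigma_n=\mathbf I$. For every prior $\pi$ and all data with $p_n:=\|\boldsymbol\xi_n\|^2/2>0$,*

$$
\sum_{k=1}^K\frac{\xi_{k,n}^2}{\|\boldsymbol\xi_n\|^2}\,\mathbb E(\kappa_k|\mathbf Y^*)\le-\log\|h\|_{p_n}. \tag{6}
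$$

Part (a) can be read off from (6). The support condition makes the essential supremum of $h$ equal to one, so the right side tends to zero as $p_n\to\infty$. On the left side, the weight of a nonzero coefficient has a positive limit. Its expected shrinkage factor must therefore vanish. By (3), this says directly that $\widehat\beta^*_{k,n}/\xi_{k,n}\xrightarrow{\mathrm p}1$.

3.2. *Comparison with the original argument.* The proof of part (a) in IR separates the coordinates into three groups: the one under study, the other nonzero ones and the zero ones. It introduces a box with $K$ free parameters and bounds the marginal likelihood from above on one set and from below on the other. It then expands the exponent of the ratio, using a multivariate central limit lemma and the consistency of $\widehat\sigma_n^2$. Finally, it chooses the box according to $\boldsymbol\beta_0$ so that the exponent is negative.

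Lemma 1 treats all coordinates together and requires no choices or expansions. What remains of the lower bound is the one-line proof that $\|h\|_p\to\|h\|_\infty$, which is included below. Since $\widehat\sigma_n$ cancels from the weights in (6), passing to the limit takes only two second moment identities. For part (b), the density calculation is the same as in IR, and Lyapunov's condition replaces their verification of Lindeberg's.

**4. Correlated designs and risk performance.**

4.1. *Removing orthogonality.* The cancellation behind Lemma 1 does not require the likelihood to factor over coordinates. This gives the following extension of part (a).

THEOREM 2. *Let $\boldsymbol\Sigma_n$ have unit diagonal, and let $\boldsymbol\Sigma_n^{-1}$ be bounded in $n$. Let the errors in* (1) *be uncorrelated, with mean zero and variance $\sigma_0^2$, and suppose that $\mathbb P\{\widehat\sigma_n>0\}\to1$. Then* (4) *holds for every $\boldsymbol\beta_0$, every $k$ with $\beta_{k,0}\ne0$ and every $\delta>0$ if and only if*

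$$
\pi\Bigl\{\min_k\gamma_k>L\Bigr\}>0\qquad\text{for every }L>0. \tag{7}
$$

In particular, the prior need not be continuous. A discrete prior will do, provided that it allows all the hypervariances to be large together.

4.2. *Oracle risk performance.* Return to orthogonal designs, and let $z_{\alpha/2}$ be the upper $\alpha/2$ point of $\mathrm N(0,1)$. The Zcut rule of IR retains variable $k$ if $|\widehat\beta^*_{k,n}|\ge z_{\alpha/2}$. Their OLS-hard rule retains it if $|\xi_{k,n}|\ge z_{\alpha/2}$. Denote the expected numbers of misclassified variables by $\mathscr R_Z(\alpha)$ and $\mathscr R_O(\alpha)$.

Theorem 5 of IR provides, for each $0<\delta<1/2$, a fixed hypervariance for which $\mathscr R_Z<\mathscr R_O$ on $[\delta,1-\delta]$. A comparison of densities removes both $\delta$ and the need for a uniform convergence argument.

THEOREM 3. *Let $\boldsymbol\Sigma_n=\mathbf I$, let the errors be i.i.d. $\mathrm N(0,\sigma_0^2)$, and suppose that at least one $\beta_{k,0}$ is zero. Put $m_k=\sqrt n\,\beta_{k,0}/\sigma_0$ and take*

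$$
L>4^{\,n-K+1}\sum_{k:\,\beta_{k,0}\ne0}e^{m_k^2/6}.
$$

*Let $\pi$ fix $\gamma_k=1$ when $\beta_{k,0}=0$ and $\gamma_k=L$ otherwise. Then $\mathscr R_Z(\alpha)<\mathscr R_O(\alpha)$ for all $0<\alpha<1$.*

## APPENDIX: PROOFS

PROOF OF LEMMA 1. By Pythagoras' theorem, $\|\mathbf Y^*-\mathbf X\boldsymbol\beta\|^2/n$ equals $\|\boldsymbol\xi_n-\boldsymbol\beta\|^2$ plus a term free of $\boldsymbol\beta$. Hence (2) gives the same posterior as one observation $\boldsymbol\xi_n\sim\mathrm N(\boldsymbol\beta,\mathbf I)$, whose law given $\boldsymbol\gamma$ is $\mathrm N(\mathbf 0,\mathbf I+\boldsymbol\Gamma)$. Thus

$$
\pi_n(d\boldsymbol\gamma|\mathbf Y^*)=\frac{e^{-T}\,\nu(d\boldsymbol\gamma)}{\int e^{-T}\,d\nu},\qquad
T=\frac12\sum_{k=1}^K\kappa_k\xi_{k,n}^2. \tag{8}
$$

Since $T\le p_n/\min_k\gamma_k$, we have $e^{-T}\ge h^{p_n}$. By Jensen's inequality,

$$
e^{\mathbb E(T|\mathbf Y^*)}\le\mathbb E(e^T|\mathbf Y^*)=\frac{\int d\nu}{\int e^{-T}\,d\nu}\le\|h\|_{p_n}^{-p_n}. \tag{9}
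$$

Take logarithms and divide by $p_n$. $\square$

PROOF OF THEOREM 1. The usual least squares identities are

$$
\mathbb E\|\widehat{\boldsymbol\beta}{}^\circ_n-\boldsymbol\beta_0\|^2=\frac{\sigma_0^2}{n}\operatorname{tr}\boldsymbol\Sigma_n^{-1},\qquad \mathbb E\,\widehat\sigma_n^2=\sigma_0^2.
$$

They give $\widehat{\boldsymbol\beta}{}^\circ_n\xrightarrow{\mathrm p}\boldsymbol\beta_0\neq\mathbf 0$ and $\widehat\sigma_n^2=O_p(1)$. Consequently,

$$
p_n=\frac{n\|\widehat{\boldsymbol\beta}{}^\circ_n\|^2}{2\widehat\sigma_n^2}\xrightarrow{\mathrm p}\infty,\qquad
\frac{\xi_{k,n}^2}{\|\boldsymbol\xi_n\|^2}\xrightarrow{\mathrm p}\frac{\beta_{k,0}^2}{\|\boldsymbol\beta_0\|^2}. \tag{10}
$$

(a) For $0<a<1$, the open set $\{h>a\}$ meets the support of $\pi$, so it has positive $\nu$-measure. Therefore

$$
1\ge\|h\|_p\ge a\,\nu\{h>a\}^{1/p}\to a\qquad\text{as }p\to\infty, \tag{11}
$$

and so $\|h\|_p\to1$. If $\beta_{k,0}\ne0$, then (6) and (10) give $\mathbb E(\kappa_k|\mathbf Y^*)\xrightarrow{\mathrm p}0$. The event in (4) is $\{\kappa_k<\delta\}$, so Markov's inequality proves (4).

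(b) Given $w$, the prior is a product over $k$. So is the likelihood in (8), whose $k$th factor at $\gamma_k=u$ is

$$
(1+u)^{-1/2}\exp\Bigl(-\frac{\xi_{k,n}^2}{2(1+u)}\Bigr).
$$

Multiplying by the prior density and by the constant $\exp(\xi_{k,n}^2/2)$ yields (5).

If $\beta_{k,0}=0$, then $\widehat\sigma_n\xi_{k,n}=\sum_i x_{i,k}\varepsilon_i/\sqrt n$. The summands are independent and centered. Because $\sum_i x_{i,k}^2=n$, their variances add up to $\sigma_0^2$, and their fourth moments add up to at most $M\max_i x_{i,k}^2/n\to0$. By Lyapunov's central limit theorem, the sum converges in distribution to $\mathrm N(0,\sigma_0^2)$. Finally,

$$
\frac{n-K}{n}\,\widehat\sigma_n^2=\frac1n\sum_{i=1}^n\varepsilon_i^2-\|\widehat{\boldsymbol\beta}{}^\circ_n-\boldsymbol\beta_0\|^2\xrightarrow{\mathrm p}\sigma_0^2,
$$

since the average has mean $\sigma_0^2$ and variance at most $M/n$. Slutsky's theorem gives $\xi_{k,n}\xrightarrow{\mathrm d}\mathrm N(0,1)$. $\square$

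This completes the proof of the main theorem. The remaining arguments concern Section 4.

PROOF OF THEOREM 2. Assume (7). The equivalent observation is now $\boldsymbol\xi_n\sim\mathrm N(\boldsymbol\beta,\boldsymbol\Sigma_n^{-1})$, whose law given $\boldsymbol\gamma$ is $\mathrm N(\mathbf 0,\mathbf W)$ with $\mathbf W=\boldsymbol\Gamma+\boldsymbol\Sigma_n^{-1}$. The posterior is thus proportional to $e^{-T}\nu_n(d\boldsymbol\gamma)$, where

$$
T=\tfrac12\boldsymbol\xi_n^t\mathbf W^{-1}\boldsymbol\xi_n,\qquad
\nu_n(d\boldsymbol\gamma)=\det(\mathbf I+\boldsymbol\Gamma^{1/2}\boldsymbol\Sigma_n\boldsymbol\Gamma^{1/2})^{-1/2}\,\pi(d\boldsymbol\gamma).
$$

The determinant is at least one. By Hadamard's inequality it is at most the product of the diagonal entries, $\prod_k(1+\gamma_k)$. Hence $\nu\le\nu_n\le\pi$. Also $T\le p_n/\min_k\gamma_k$, because $\mathbf W-\boldsymbol\Gamma$ is positive definite. It follows that (9) holds with $\nu_n$ in the two integrals of the fraction and with the same right side.

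Let $C\ge1$ bound the diagonal entries of $\boldsymbol\Sigma_n^{-1}$ for all $n$. The Cauchy–Schwarz inequality gives $\xi_{k,n}^2\le2TW_{kk}\le2CT/\kappa_k$, whence

$$
\frac{\xi_{k,n}^2}{\|\boldsymbol\xi_n\|^2}\,\mathbb E(\kappa_k|\mathbf Y^*)\le-C\log\|h\|_{p_n}.
$$

The derivation of (10) is unchanged, and (11) holds by (7). So (4) follows as before.

Conversely, suppose that (7) fails for some $L$. The posterior is absolutely continuous with respect to $\pi$, so $\sum_k\pi_n(\gamma_k\le L|\mathbf Y^*)\ge1$. If $\boldsymbol\beta_0$ has no zero coordinate and $\delta=1/(1+L)$, then (4) cannot hold for every $k$. $\square$

PROOF OF THEOREM 3. Put $z=z_{\alpha/2}>0$, $r=n-K$ and $S=\widehat\sigma_n/\sigma_0$, and let $\phi$ be the standard normal density. Under normal errors $S$ is independent of $\widehat{\boldsymbol\beta}{}^\circ_n$, so $\xi_{k,n}$ has density $q_{m_k}$, where $q_m(t)=\mathbb E\{S\phi(St-m)\}$. In particular, $q_0(t)\propto(1+t^2/r)^{-(r+1)/2}$ is Student's density.

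The inequality $(x-m)^2\ge x^2/4-m^2/3$, which rearranges to $(3x-4m)^2\ge0$, gives $\phi(x-m)\le e^{m^2/6}\phi(x/2)$. Hence, for $|t|\ge z$,

$$
q_m(t)\le e^{m^2/6}q_0(t/2)\le e^{m^2/6}q_0(z/2)\le4^{r+1}e^{m^2/6}q_0(2z). \tag{12}
$$

By (3), the two rules disagree on variable $k$ exactly when $z\le|\xi_{k,n}|<z+z/\gamma_k$, in which case only OLS-hard retains it. For a zero coefficient this event has probability at least $2zq_0(2z)$. For a nonzero coefficient it is a set of length $2z/L$ on which (12) applies. Therefore

$$
\mathscr R_O(\alpha)-\mathscr R_Z(\alpha)\ge2zq_0(2z)\Bigl(1-\frac{4^{r+1}}{L}\sum_{k:\,\beta_{k,0}\ne0}e^{m_k^2/6}\Bigr)>0.\qquad\square
$$

## REFERENCES

Datta, J. and Ghosh, J. K. (2013). Asymptotic properties of Bayes risk for the horseshoe prior. *Bayesian Anal.* **8** 111–132.

George, E. I. and McCulloch, R. E. (1993). Variable selection via Gibbs sampling. *J. Amer. Statist. Assoc.* **88** 881–889.

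Ghosh, P., Tang, X., Ghosh, M. and Chakrabarti, A. (2016). Asymptotic properties of Bayes risk of a general class of shrinkage priors in multiple hypothesis testing under sparsity. *Bayesian Anal.* **11** 753–796.

Ishwaran, H. and Papana, A. (2008). Orthogonalized smoothing for rescaled spike and slab models. In *Pushing the Limits of Contemporary Statistics: Contributions in Honor of Jayanta K. Ghosh. IMS Collections* **3** 267–281.

Ishwaran, H. and Rao, J. S. (2005). Spike and slab variable selection: Frequentist and Bayesian strategies. *Ann. Statist.* **33** 730–773.

Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* **37** 1647–1684.

Mitchell, T. J. and Beauchamp, J. J. (1988). Bayesian variable selection in linear regression (with discussion). *J. Amer. Statist. Assoc.* **83** 1023–1036.

Newton, M. A. and Raftery, A. E. (1994). Approximate Bayesian inference with the weighted likelihood bootstrap (with discussion). *J. Roy. Statist. Soc. Ser. B* **56** 3–48.

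Saha, S. and Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. *Ann. Statist.* **48** 738–762. Lemma numbering as in arXiv:1712.02009.

Tang, X., Xu, X., Ghosh, M. and Ghosh, P. (2016). Bayesian variable selection and estimation based on global-local shrinkage priors. arXiv:1605.07981.
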